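# Covert Optical Communication with a Limited Secret and Limited Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square root law allows $\mathcal O(\sqrt n)$ covert bits in $n$ modes of a lossy thermal-noise channel, provided that the sender and the receiver share a long enough secret. We determine what a secret of a given length is worth. If the receiver collects more than half of the light, no secret is needed. If he collects less than half, the throughput grows linearly with the secret until it saturates, and we find both the slope and the saturation level exactly. At one half, a secret of order $n^{1/4}$ is necessary and sufficient for square root scaling. We also find the exact number of covert bits gained per shared ebit when the secret is not the bottleneck. The results hold at fixed decoding and detection error probabilities. The converses cover all codewords, including entangled ones of unbounded energy. Our main tool is a blowing-up lemma for bosonic channels whose cost is negligible on the scale $\sqrt n$.

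---

Covert communication hides the fact that a transmission takes place. Bash et al. [1] showed that thermal noise lets a sender, Alice, convey $\mathcal O(\sqrt n)$ bits to a receiver, Bob, in $n$ optical modes without detection by an adversary, Willie, who captures all the light that Bob misses. Their theorem assumes a shared secret of sufficient length, and they suggested that a favorable channel might remove the need for it. Their converse restricts the photon number variance of the codewords.

The constant in this law was later found for a relative entropy criterion and an unlimited secret [2, 3]. Gagatsos, Bullock and Bash [3] also showed that unlimited entanglement raises the throughput to order $\sqrt n\log n$, and left the size of the shared resource for future work. For the criterion of [1], Wang, Erdoğan and Bloch [4] bounded the throughput and the secret length without matching the bounds. Wang, Su and Bloch [5] reached order $\sqrt n\log n$ with $o(n)$ squeezed pairs and $\omega(\sqrt n)$ secret bits.

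The role of the secret is well understood for classical channels [6–9], and for classical-quantum channels with a fixed finite alphabet [10]. Those converses do not apply when Alice may send any $n$-mode state. They leave open whether nonclassical or entangled light can economize on the secret.

Here we show that, to leading order, it cannot. We obtain the covert capacity at every positive secret-key rate and with no secret at all, without restricting the codewords. We then determine the return on a limited supply of entanglement.

## Covert Communication with Limited Shared Resources

We measure information in nats. The formulas hold in bits and ebits if the logarithms are taken to base two.

*Shared resources*—Alice and Bob hold a uniformly random secret $s$ that takes $e^K$ values. They also hold a maximally entangled state of Schmidt rank $e^E$. Bob's half of it is called $R$ and is in the maximally mixed state $\pi$. The setting of [1] is $E=0$.

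*Reliability*—The message $m$ is uniform on $e^M$ values and independent of $s$. Given $j=(m,s)$, Alice applies any quantum operation to her half and outputs $n$ modes $A$. This produces a state $\rho_j$ on $AR$ with marginal $\pi$ on $R$. Bob measures his modes $B$ and $R$ with a POVM $\{T_{m,s}\}_m$. We require that his average error probability satisfy $\mathbb P_e^{(b)}\le\delta$.

*Detectability*—Willie knows the code, but has neither $s$ nor $R$. He receives a thermal state $\tau_w$ if Alice is silent, and the average $\bar\sigma$ of his channel outputs $\sigma_j$ otherwise. We require that, with equal priors, every detector have error probability $\mathbb P_e^{(w)}\ge\frac12-\epsilon$. Equivalently,
$$\mathrm{TD}(\bar\sigma,\tau_w):=\tfrac12\|\bar\sigma-\tau_w\|_1\le2\epsilon .$$

Let $M^*=M^*(n,K,E)$ be the supremum of $M$ over codes that meet both requirements. We fix $\epsilon,\delta>0$ with $2\epsilon+\delta<1$. If $2\epsilon+\delta>1$, then $M^*=\infty$, since Alice can send an arbitrarily bright signal with probability $2\epsilon$.

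## Analysis of Resource-Limited Covert Communication

We first describe the results. The theorems are stated in the Methods and proved in the Supplementary Information.

*Channel model*—Each mode meets a thermal mode with mean photon number $\bar n_T>0$ on a beamsplitter. Bob receives a fraction $\eta_b\in(0,1)$ of Alice's light and Willie receives $\eta_w=1-\eta_b$. Their noise levels are $\nu_b=\eta_w\bar n_T$ and $\nu_w=\eta_b\bar n_T$. With $\beta(x)=\ln(1+1/x)$ and $\Phi$ the standard normal distribution function, put
$$c_b=\eta_b\beta(\nu_b),\qquad c_w=\eta_w\beta(\nu_w),\qquad \mu=\frac{\eta_b}{1+\nu_b},$$
$$N_*=\frac{2}{\eta_w}\,\Phi^{-1}\!\Big(\frac12+\frac{\epsilon}{1-\delta}\Big)\sqrt{n\,\nu_w(1+\nu_w)} .$$
Here $N_*$ is the number of photons that Alice can hide. The constants $c_b$ and $c_w$ are the information that one photon of laser light carries to Bob and to Willie. The sign of $c_b-c_w$ is that of $\eta_b-\frac12$.

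*The secret sets the throughput when Willie collects more light*—A laser-light code with $N$ photons per codeword delivers $c_bN$ nats. It needs about $e^{c_wN}$ codewords to look thermal to Willie, and the secret supplies whatever randomness the message lacks. For $\eta_b<\frac12$ this gives $c_b/(c_w-c_b)$ covert nats per secret nat, until the photon budget is spent. Theorem 1 shows that no other code does better.

*A balanced channel needs a fourth-root secret*—At $\eta_b=\frac12$ the two rates cancel, and the secret only has to cover fluctuations of order $\sqrt N$. Theorem 1 shows that this cost is unavoidable.

*Each ebit adds $\mu$ covert bits*—Theorem 2 shows that entanglement adds $\mu E$ to the throughput until $E$ reaches $\frac12N_*\ln n$. This is therefore the least entanglement that attains the full $\sqrt n\ln n$ throughput, and no secret is needed alongside it.

*From entropy to probability*—The converse for short secrets starts from a sharp entropy inequality of Beigi and Mehrabi [11], which also follows from the entropy photon-number inequality [12]. Entropy inequalities control averages, while our two requirements concern probabilities. The usual bridge is a blowing-up lemma [13], but its usual cost, of order at least $\sqrt n$, would consume the whole message. Lemma 5 costs only $n^{1/4}$ times a power of $\ln n$.

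That lemma combines two known devices. One is semigroup smoothing of the decoder, as in [14]. The other is Chebyshev approximation of a ground-space projector, as in [15]. A quantum blowing-up lemma has also been used recently for the quantum capacity [16].

## Discussion

Theorem 1 replaces the secret "of sufficient length" in [1] by an exact trade-off. It confirms that the square root law survives without a secret when Bob has the better channel, and shows that it fails otherwise. It also removes the variance restriction from the converse. Laser light attains the capacity at every key rate, although our decoder is a joint measurement and not a homodyne receiver.

Three regimes are not determined exactly:

- For $\eta_b=\frac12$ and $K=\mathcal O(n^{1/4})$, our bounds agree in order only when $K=\Theta(n^{1/4})$.
- For $\eta_b<\frac12$ and $K\to\infty$ with $K=\mathcal O(\ln^4n)$, we obtain the order $K$ but not the constant.
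- When $E>0$ and condition (2) below fails, we do not know the exact throughput.

## Methods

### Covert communication theorems

The parameters $\eta_b,\bar n_T,\epsilon,\delta$ are fixed, and $K$ and $E$ are arbitrary functions of $n$. We write $f\sim g$ if $f/g\to1$.

**Theorem 1** *(Throughput with a secret of given length).* Let $E=0$.

(a) If $\eta_b>\frac12$, then $M^*\sim c_bN_*$ for every $K\ge0$.

(b) If $\eta_b<\frac12$ and $K=\omega(\ln^4n)$, then
$$M^*\sim\min\Big\{c_bN_*,\ \frac{c_b}{c_w-c_b}\,K\Big\}.$$
For every $K$, $M^*=\mathcal O(K+1)$.

(c) If $\eta_b=\frac12$ and $K=\omega(n^{1/4})$, then $M^*\sim c_bN_*$. For every $K$, $M^*=\mathcal O((K+1)n^{1/4})$, and if $K\to\infty$ then $M^*=\Omega(\min\{K^2,\sqrt n\})$. Moreover, $M^*=\Theta(\sqrt n)$ if and only if $K=\Omega(n^{1/4})$.

**Theorem 2** *(Throughput with limited entanglement).* For all $K$ and $E$,
$$M^*\le(1+o(1))\Big(c_bN_*+\mu\min\big\{E,\tfrac12N_*\ln n\big\}\Big).\tag{1}$$
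Equality holds whenever
$$\frac{K+\mu E-(c_w-c_b)N_*}{n^{1/4}}\to+\infty .\tag{2}$$
In particular, it holds with no secret if $\eta_b>\frac12$ or $E=\omega(\sqrt n)$.

### Results used in the proofs

Let $\tau_x$ be the $n$-mode thermal state with $x$ photons per mode. Its entropy is $ng(x)$, where $g(x)=\ln(1+x)+x\beta(x)$. We write $\tau_b=\tau_{\nu_b}$ and $\tau_w=\tau_{\nu_w}$.

Let $\mathcal G_{\lambda,x}$ be the $n$-fold tensor power of the phase-insensitive Gaussian channel that has power gain $\lambda$ and turns vacuum into a thermal state with $x$ photons. Then
$$\mathcal G_{\lambda',x'}\circ\mathcal G_{\lambda,x}=\mathcal G_{\lambda'\lambda,\,\lambda'x+x'} .$$
Bob's channel is $\mathcal B=\mathcal G_{\eta_b,\nu_b}$ and Willie's is $\mathcal W=\mathcal G_{\eta_w,\nu_w}$. For $0<\lambda\le1$, the attenuator $\mathcal A_{\lambda,x}=\mathcal G_{\lambda,(1-\lambda)x}$ fixes $\tau_x$. A star denotes the adjoint of a channel. A *test* is an operator $0\le T\le I$.

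In (F1)–(F3), the input is any $n$-mode state of finite energy.

**(F1)** *Conditional entropy power inequality* [17, Theorem 6]. If $R$ is finite-dimensional and $\mathcal A_{\lambda,x}$ maps $A$ to $B$, then $S(B|R)\ge\lambda S(A|R)+(1-\lambda)ng(x)$.

**(F2)** *Minimum output entropy of the amplifier* [18]. $S(\mathcal G_{1+x,x}(\rho))\ge ng(x)$.

**(F3)** *Additive noise* [11, Theorem 3]. If $S(\rho)=ng(y)$, then $S(\mathcal G_{1,x}(\rho))\ge ng(y+x)$.

**(F4)** *Hypercontractivity* [11, Section 4]. Fix $x>0$ and put $\|X\|_{q,x}=\|\tau_x^{1/2q}X\tau_x^{1/2q}\|_q$. There is $a>0$, independent of $n$, such that $\|\mathcal A_{\lambda,x}^*(X)\|_{q,x}\le\|X\|_{2,x}$ for bounded $X$ and $2\le q\le1+\lambda^{-a}$.

**(F5)** *Random coding* [19]. Let $(\sigma,T)$ be a random state and test with $\mathbb E\operatorname{Tr}\sigma T\ge1-a$ and $\operatorname{Tr}[(\mathbb E\sigma)(\mathbb ET)]\le b$. A code made of $e^M$ independent copies has a decoder with expected average error at most $2a+4e^Mb$.

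Only the converses in Theorem 1(b) and (c) use the preprint [11].

## References

1. B. A. Bash, A. H. Gheorghe, M. Patel, J. L. Habif, D. Goeckel, D. Towsley and S. Guha, Covert optical communication, arXiv:1404.7347. Journal version: *Nat. Commun.* **6**, 8626 (2015).
2. M. S. Bullock, C. N. Gagatsos, S. Guha and B. A. Bash, Fundamental limits of quantum-secure covert communication over bosonic channels, arXiv:1907.04228.
3. C. N. Gagatsos, M. S. Bullock and B. A. Bash, Covert capacity of bosonic channels, arXiv:2002.06733.
4. S.-Y. Wang, T. Erdoğan and M. R. Bloch, Towards a characterization of the covert capacity of bosonic channels under trace distance, *Proc. ISIT* (2022).
5. S.-Y. Wang, S.-J. Su and M. R. Bloch, Resource-efficient entanglement-assisted covert communications over bosonic channels, *Proc. ISIT* (2024).
6. P. H. Che, M. Bakshi and S. Jaggi, Reliable deniable communication: hiding messages in noise, *Proc. ISIT* (2013).
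7. M. R. Bloch, Covert communication over noisy channels: a resolvability perspective, *IEEE Trans. Inf. Theory* **62**, 2334 (2016).
8. M. Tahmasbi and M. R. Bloch, First and second order asymptotics in covert communication, arXiv:1703.01362.
9. A. Bounhar, M. Sarkiss and M. Wigger, Capacity-key tradeoff in covert communication, *Proc. ITW* (2025).
10. M. S. Bullock, A. Sheikholeslami, M. Tahmasbi, R. C. Macdonald, S. Guha and B. A. Bash, Fundamental limits of covert communication over classical-quantum channels, arXiv:1601.06826.
11. S. Beigi and H. Mehrabi, From qubit tensorization to Gaussian optimizers in bosonic systems, arXiv:2610.28902.
12. OpenAI, The entropy photon-number inequality, preprint, github.com/openai/math (2026).
13. R. Ahlswede, P. Gács and J. Körner, Bounds on conditional probabilities with applications in multi-user communication, *Z. Wahrsch. verw. Gebiete* **34**, 157 (1976).
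14. J. Liu, R. van Handel and S. Verdú, Second-order converses via reverse hypercontractivity, *Math. Stat. Learn.* **2**, 103 (2019).
15. I. Arad, A. Kitaev, Z. Landau and U. Vazirani, An area law and sub-exponential algorithm for 1D systems, arXiv:1301.1162.
16. Strong converse for quantum capacity via a fully quantum blowing-up lemma, as cited in M. M. Wilde, arXiv:2609.16608.
17. G. De Palma and D. Trevisan, The conditional entropy power inequality for bosonic quantum systems, *Commun. Math. Phys.* **360**, 639 (2018).
18. V. Giovannetti, A. S. Holevo and R. García-Patrón, A solution of Gaussian optimizer conjecture for quantum channels, *Commun. Math. Phys.* **334**, 1553 (2015).
19. M. Hayashi and H. Nagaoka, General formulas for capacity of classical-quantum channels, *IEEE Trans. Inf. Theory* **49**, 1753 (2003).
20. C. H. Bennett, P. W. Shor, J. A. Smolin and A. V. Thapliyal, Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem, *IEEE Trans. Inf. Theory* **48**, 2637 (2002).
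21. N. Datta and R. Renner, Smooth entropies and the quantum information spectrum, *IEEE Trans. Inf. Theory* **55**, 2807 (2009).

# Supplementary Information

## I. Preliminaries

Let $\hat N$ be the total photon number. Its eigenspace $\mathcal H_k$ has dimension $D_k=\binom{n+k-1}{k}$, and $\pi_k$ is the maximally mixed state on it. The letter $C$ denotes constants independent of $n$. We ignore the rounding of $e^M$ to an integer.

We use four elementary facts.

*Splitting*—For $\omega\ge0$, a test $T$ and a projector $P$, the triangle inequality for the Hilbert–Schmidt norm gives
$$\sqrt{\operatorname{Tr}\omega T}\le\sqrt{\operatorname{Tr}\omega PTP}+\sqrt{\operatorname{Tr}\omega(I-P)} .\tag{S1}$$

*Pinching*—Let $\overline T$ be the average of $e^{i\vartheta\hat N}Te^{-i\vartheta\hat N}$ over $\vartheta$. This operation commutes with $\mathcal G^*_{\lambda,x}$ and preserves thermal expectations. If $T\ge0$, and the projector $P$ commutes with $\hat N$ and is supported on at most $N$ photons, then
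$$PTP\le(N+1)P\overline TP .\tag{S2}$$

*Pruning*—For any state $\omega$, the average of $\operatorname{Tr}\omega T_j$ over $j$ is $e^{-M}$. To *prune at level $h$ against $\omega$* is to replace by zero every $T_j$ with $\operatorname{Tr}\omega T_j>e^{-M}/h$. By Markov's inequality, this lowers Bob's average success probability by at most $h$.

*Factorization*—If $XX^\dagger\le YY^\dagger$, then $X=Y\Gamma$ for a contraction $\Gamma$ (Douglas's lemma).

Define
$$\Delta(t)=2\Phi\Big(\frac{\eta_wt}{2\sqrt{\nu_w(1+\nu_w)}}\Big)-1,\qquad t_*=\frac{N_*}{\sqrt n},$$
so that $(1-\delta)\Delta(t_*)=2\epsilon$. The counting test in the next lemma follows [1, 8].

**Lemma 1** *(Photon counts).*

(a) Let $\lambda\le1$. The total count at the output of $\mathcal G_{\lambda,x}$ is distributed as $Y_0+Y_1+\dots+Y_k$, with all variables independent. Here $k$ has the photon number distribution of the input, and $Y_0$ is the count of $\tau_x$. The variables $Y_1,Y_2,\dots$ are nonnegative and identically distributed, with mean $\lambda$ and variance bounded in terms of $x$.

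(b) If $k/\sqrt n\to t\ge0$, then $\mathrm{TD}(\mathcal W(\pi_k),\tau_w)$ and $\mathrm{TD}(\mathcal W(\tau_{k/n}),\tau_w)$ both tend to $\Delta(t)$. In the second case $k$ need not be an integer.

(c) For $t>0$, the average input of a covert code has more than $t\sqrt n$ photons with probability at most $2\epsilon/\Delta(t)+o(1)$.

**Proof.** (a) The channel is phase covariant in each mode, so the count depends only on the Fock diagonal of the input. Factor it as
$$\mathcal G_{\lambda,x}=\mathcal G_{1+x,x}\circ\mathcal G_{\lambda/(1+x),0}.\tag{S3}$$
Each photon survives the loss stage with probability $\lambda/(1+x)$. If $i$ photons survive, the amplifier adds a sum of $n+i$ independent geometric variables of mean $x$. This gives (a).

(b) Both outputs commute with all passive linear-optical unitaries, which act irreducibly on each $\mathcal H_l$. They are therefore functions of $\hat N$.

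Their likelihood ratios to $\tau_w$ are nondecreasing in the count $l$. For the thermal input, the ratio is exponential in $l$. For $\pi_k$, the negative binomial law in (a) shows that it is a positive combination of the functions $l(l-1)\cdots(l-i+1)$.

Hence each trace distance is the largest gap between two distribution functions. Center the counts at $n\nu_w$ and divide by $\sqrt{n\nu_w(1+\nu_w)}$. The distribution functions then converge uniformly to normal laws of variance one, with means $0$ and $\eta_wt/\sqrt{\nu_w(1+\nu_w)}$. The largest gap between these is $\Delta(t)$.

(c) Let Willie accuse Alice when his count exceeds $n\nu_w+\eta_wt\sqrt n/2$. By (a), the probability $a(k)$ of this event given $k$ input photons is nondecreasing in $k$. Thus
$$2\epsilon\ge\mathbb P(k>t\sqrt n)\,\big[a(\lfloor t\sqrt n\rfloor)-a(0)\big].$$
The bracket tends to $\Delta(t)$. ∎

## II. Achievability

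The first code uses the Gaussian ensemble of [1] with a resolvability argument in the manner of [7].

**Lemma 2** *(Laser-light codes).* Fix $t,h>0$ and let $N=t\sqrt n$. There is a constant $z$ such that the following holds for large $n$. If
$$M\le c_bN-z\sqrt N\quad\text{and}\quad M+K\ge c_wN+z\sqrt N,$$
then some code with $E=0$ has $\mathbb P_e^{(b)}\le h$ and $\mathrm{TD}(\bar\sigma,\tau_w)\le\Delta(t)+h$.

**Proof.** *Construction:* For each $j$, independently draw a coherent state $|\alpha\rangle$, where $\alpha\in\mathbb C^n$ has independent circular Gaussian entries of variance $N/n$. The mean input is $\tau_{N/n}$.

The output of $\mathcal G_{\eta,\nu}$ is a displaced thermal state in the *matched mode* $\alpha/\|\alpha\|$, and is thermal in the $n-1$ orthogonal modes. Including the randomness of $\alpha$, the count in the matched mode has mean $\eta N+\nu$ and variance $\mathcal O(N)$. Given $h_0>0$, choose $z_0$ so that, for both Bob and Willie, this count is within $z_0\sqrt N$ of $\eta N$ with probability at least $1-h_0$.

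*Analysis (Bob):* Test whether the matched mode has at least $\eta_bN-z_0\sqrt N$ photons. The mean output $\tau_{\nu_b+\eta_bN/n}$ passes with probability at most
$$\exp\!\big[-\beta(\nu_b+\eta_bN/n)(\eta_bN-z_0\sqrt N)\big]=\exp\!\big[-c_bN+\beta(\nu_b)z_0\sqrt N+\mathcal O(1)\big].$$
Apply (F5) for each $s$. If $z>\beta(\nu_b)z_0$, the expected error is at most $2h_0+o(1)$.

*Analysis (Willie):* Let $\sigma_j'$ be $\sigma_j$ projected onto at most $\eta_wN+z_0\sqrt N$ photons in the matched mode. By the gentle measurement lemma, $\mathbb E\|\sigma_j-\sigma_j'\|_1\le2\sqrt{h_0}$. Also $\sigma_j'\le r\tau_w$, where
$$r=(1+\nu_w)\exp\!\big[c_wN+\beta(\nu_w)z_0\sqrt N\big].$$
Write $\sigma_j'=\tau_w^{1/2}X_j\tau_w^{1/2}$ with $0\le X_j\le r$. Then $\|X_j\|_{2,\nu_w}^2=\operatorname{Tr}\sigma_j'X_j\le r$.

The Hilbert space norm $\|\cdot\|_{2,\nu_w}$ dominates $\|\cdot\|_{1,\nu_w}$ by Hölder's inequality. Since the $X_j$ are independent,
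$$\mathbb E\|\bar\sigma-\mathcal W(\tau_{N/n})\|_1\le4\sqrt{h_0}+\sqrt{re^{-M-K}} .$$
The last term vanishes if $z>\beta(\nu_w)z_0$.

Take $h_0$ small, and choose a codebook for which the sum of this distance and Bob's error is at most its mean. Lemma 1(b) completes the proof. ∎

The second code is dense coding [20] on the subspace of $k$ photons.

**Lemma 3** *(Dense coding with $k$ photons).* Let $k\to\infty$ with $k=\mathcal O(\sqrt n)$, and let $E\ge\ln(nD_k)$. There are codes with $K=0$, $\mathbb P_e^{(b)}\to0$ and $M\sim\mu k\ln(n/k)$, whose input is $\pi_k$ for every message.

**Proof.** *Construction:* Alice and Bob split their Schmidt bases into blocks of size $D_k$ and measure which block they are in. Except with probability $1/n$, they obtain a maximally entangled state of rank $D_k$. On failure Alice sends $\pi_k$.

Otherwise she identifies her half with $\mathcal H_k$, applies a Haar-random unitary $U_m$ and sends it. This is equivalent to applying $U_m^{\mathsf T}$ to $R$. Bob's states are therefore rotations on $R$ of one state $\sigma$, and their mean is $\mathcal B(\pi_k)\otimes I/D_k$.

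*Analysis (Bob):* Count the photons in the environments of the two stages of (S3). This writes $\sigma$ as a mixture of states $\sigma_{i,l}$, where $i$ photons survive and $l$ are added. The state $\sigma_{i,l}$ is supported on $\mathcal H_{i+l}\otimes R$. Its rank is at most $D_{k-i}D_l$, the dimension of the corresponding environment subspace.

Let $T$ project onto the span of the supports of those $\sigma_{i,l}$ with $i\ge\mu k-k^{2/3}$ and $l\le n^2$. Then $\operatorname{Tr}\sigma T\to1$.

On $\mathcal H_{i+l}\otimes R$, the mean state is a multiple of the identity, of size at most $1/(D_{i+l}D_k)$. We have $D_l\le D_{i+l}$, and $D_{p-1}/D_p\le k/n$ for $1\le p\le k$. So the mean state passes $T$ with probability at most
$$\sum_{i,l}\frac{D_{k-i}D_l}{D_{i+l}D_k}\le(k+1)(n^2+1)\,(k/n)^{\mu k-k^{2/3}} .$$
Apply (F5) to the rotated copies of $(\sigma,T)$. ∎

In the next two proofs we build codes whose error is at most $h$ and whose trace distance is at most $\Delta(t)+h$, for some $t<t_*$ and arbitrarily small $h$. Alice then sends vacuum with probability $\delta-h$. The error stays below $\delta$. The trace distance is at most $(1-\delta+h)(\Delta(t)+h)$, which is below $2\epsilon$ for small $h$.

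**Proof** *(Theorem 1, lower bounds).* Fix $t<t_*$. Apply Lemma 2 to the first $n'$ modes and leave the rest in vacuum. Take $N=t\sqrt{n'}$ and $M=c_bN-z\sqrt N$, and let $n'\le n$ be the largest integer for which
$$K\ge(c_w-c_b)N+2z\sqrt N .\tag{S4}$$

- If $\eta_b>\frac12$, then $n'=n$ for large $n$.
- If $\eta_b<\frac12$ and $K\to\infty$, then $N\sim\min\{t\sqrt n,\,K/(c_w-c_b)\}$.
- If $\eta_b=\frac12$ and $K\to\infty$, then $N\sim\min\{t\sqrt n,\,K^2/(4z^2)\}$.

These give the stated orders. Letting $t\uparrow t_*$ gives the stated constants. ∎

**Proof** *(Theorem 2, lower bound).* Assume (2). Passing to subsequences, we may suppose that $E/\sqrt n$ converges in $[0,\infty]$. Fix a small $\zeta>0$. For $k=n^{1/2+o(1)}$, both $\ln D_k$ and $k\ln(n/k)$ are asymptotic to $\frac12k\ln n$.

Suppose that $E/\sqrt n\to0$. Measuring the entangled state gives $E$ more nats of secret. Since $K+E\ge K+\mu E$, the lower bounds of Theorem 1 apply and give $(1-o(1))c_bN_*$.

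Suppose that $E/\sqrt n\to\infty$. Then $c_bN_*$ is negligible in (1). Use Lemma 3 with $k=\lfloor(1-\zeta)\min\{N_*,2E/\ln n\}\rfloor$. Lemma 1(b) gives covertness.

Otherwise $E=\Theta(\sqrt n)$. Use Lemma 3 on $n_1=\lfloor n/\ln n\rfloor$ modes with $k=\lfloor(1-\zeta)2E/\ln n\rfloor$. This carries a first message of length $M_1\sim(1-\zeta)\mu E$. Willie's state on these modes does not depend on that message. It is at distance $o(1)$ from thermal, since $k=o(\sqrt{n_1})$.

On the other modes use Lemma 2 with $t=(1-2\zeta)t_*$, and let the pair formed by $s$ and the first message serve as the secret. Condition (S4) holds with $K+M_1$ in place of $K$. This follows from (2) if $\eta_b<\frac12$, and from $M_1=\Theta(\sqrt n)$ otherwise. Bob decodes the two messages in order, and Willie's state is a product across the two groups of modes.

Finally let $\zeta\downarrow0$. ∎

## III. Entropy Contraction and Blowing Up

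For $0<y\le\nu$ and $0<\lambda<1$, put $\mathcal M_\lambda=\mathcal G_{\lambda,\nu-\lambda y}$. This channel maps $\tau_y$ to $\tau_\nu$.

**Lemma 4** *(Entropy bounds).*

(a) Let $\varphi$ be a state on $AR$ with at most $N$ photons in $A$. Put $E'=\min\{\ln\dim R,\ \ln\binom{n+N}{N}\}$. For $\lambda\le1$ and $0<x\le\nu$,
$$D\big(\mathcal G_{\lambda,x}(\varphi)\,\big\|\,\tau_\nu\otimes\varphi_R\big)\le\lambda\beta(x)N+\frac{\lambda}{1+x}E'+n(\nu-x).$$

(b) For every state $\varphi$ of finite energy on $A$,
$$D(\mathcal M_\lambda(\varphi)\|\tau_\nu)\le\frac{\lambda\beta(\nu)}{\beta(y)}\,D(\varphi\|\tau_y).$$

**Proof.** (a) Now put the amplifier first:
$$\mathcal G_{\lambda,x}=\mathcal A_{\lambda/(1+x),x}\circ\mathcal G_{1+x,x}.$$
Call the amplifier's output $A_1$.

If $\varphi$ is pure, then $S(A_1R)$ equals the entropy of the amplifier's environment. Decompose $\varphi_A$ into pure states. For each of them the environment and the output have the same entropy, so concavity and (F2) give $S(A_1R)\ge ng(x)$. The Schmidt rank of $\varphi$ is at most $e^{E'}$, and hence $S(A_1|R)\ge ng(x)-E'$. Concavity of conditional entropy extends this bound to mixed $\varphi$.

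By (F1), $S(B|R)\ge ng(x)-\lambda E'/(1+x)$. The relative entropy in question equals
$$-S(B|R)+n\ln(1+\nu)+\beta(\nu)\big(nx+\lambda\operatorname{Tr}\varphi\hat N\big).$$
Now use $\beta(\nu)\le\beta(x)$ and $\ln(1+\nu)-\ln(1+x)\le\nu-x$.

(b) We have
$$D(\varphi\|\tau_y)=\beta(y)\big[\operatorname{Tr}\varphi\hat N-ny\big]-\big[S(\varphi)-ng(y)\big].$$
Factor $\mathcal M_\lambda=\mathcal G_{1,\nu-y}\circ\mathcal A_{\lambda,y}$. The attenuator multiplies the first bracket by $\lambda$. By (F1), it leaves the second bracket at least $\lambda$ times its former value.

The additive noise moves the reference to $\tau_\nu$ and preserves the first bracket. The function $g(x)\mapsto g(x+\nu-y)$ has slope $\beta(x+\nu-y)/\beta(x)$. This slope is nondecreasing in $x$, because $\beta(x)=\int_0^1(x+v)^{-1}dv$ is log-convex. The function therefore lies above its tangent at $x=y$. By (F3), the new second bracket is at least $\beta(\nu)/\beta(y)$ times the old one. Combining the two stages gives (b). ∎

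The next lemma is the main step. It shows that a test with a small false-alarm probability forces a large relative entropy, even if the test accepts only with probability $1/\mathrm{poly}(n)$. The price is a slightly better channel, and an input that is, up to a local operator, in the image of the test.

**Lemma 5** *(Blowing up).* Fix $0<\lambda<\lambda'<1$. Let $0<y\le\nu$, with $\nu$ in a fixed compact subset of $(0,\infty)$. Let $R$ and $A'$ be finite-dimensional, and let $\pi$ be the maximally mixed state on $R$. Assume the following.

1. $T_0$ is a test on $BR$ that commutes with $\hat N_B$, and $\operatorname{Tr}(\tau_\nu\otimes\pi)T_0\le e^{-M}$. Put $X=\mathcal M_\lambda^*(T_0)$.
2. $|\psi\rangle$ is a unit vector on $ARA'$ with at most $n^2$ photons in $A$, and $\psi_{AR}\le e^L\,\tau_y\otimes\pi$ with $0\le L\le n$.
3. $|\varphi\rangle=ZX|\psi\rangle$ is a unit vector, where $Z$ acts on $R$ alone or on $A'$ alone, and $\|Z\|\le n^3$.

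Then, for large $n$,
$$D\big(\mathcal M_{\lambda'}(\varphi_{AR})\,\big\|\,\tau_\nu\otimes\pi\big)\ge(1-C/n)M-C\sqrt{L+\ln n}\,\ln^2n .$$
The constant $C$ and the threshold on $n$ depend only on $\lambda$, $\lambda'$ and the compact set.

**Proof.** Put $u=\sqrt{\lambda/\lambda'}$. Then $\mathcal M_\lambda=\mathcal A_{u^2,\nu}\circ\mathcal M_{\lambda'}$, so
$$X=\mathcal M_{\lambda'}^*(T),\qquad T=\mathcal A^*_{u^2,\nu}(T_0).$$

Let $V:A\to BF$ be the standard dilation of $\mathcal M_{\lambda'}$. It appends two vacuum ancillas to each mode and applies a three-mode Gaussian unitary with bounded coefficients. Let $H$ be the total photon number of the $2n$ ancillas, expressed in the output operators. Then $\Pi=VV^\dagger$ projects onto $\ker H$. With $\Psi=V\psi$,
$$V\varphi=Z\,\Pi\,T\Psi .\tag{S5}$$
We approximate first $T$ and then $\Pi$ by polynomials.

*Step 1: approximating $T$.* Purify $\tau_\nu\otimes\pi$ by a vector $\Omega$ on $BB'RR'$, made of $n$ two-mode squeezed vacua and a maximally entangled state. On $BB'$ it is the vacuum of modes $c_i,c_i'$, where
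$$b_i=\sqrt{1+\nu}\,c_i+\sqrt\nu\,c_i'^\dagger .$$
Let $\hat Q$ count the quanta in these modes. By induction on $J$, the vectors with $\hat Q\le J$ are exactly the vectors $O\Omega$, where $O$ is a polynomial of degree at most $J$ in the $b_i,b_i^\dagger$ with coefficients acting on $R$.

For a displacement operator $W(z)$ on $B$, the vector $W(z)\Omega$ is a coherent state of squared amplitude $(2\nu+1)\|z\|^2$. Moreover,
$$\mathcal A^*_{u^2,\nu}(W(z))=e^{-(1-u^2)(2\nu+1)\|z\|^2/2}\,W(uz).$$
Hence $\mathcal A^*_{u^2,\nu}(O)\Omega=u^{\hat Q}O\Omega$ when $O$ is a displacement times an operator on $R$. Weak-$*$ density extends this to all bounded $O$. In particular, $T\Omega=u^{\hat Q}T_0\Omega$.

Let $T_J$ be the polynomial for which $T_J\Omega$ is the part of $T\Omega$ with $\hat Q\le J$. The operator $\hat N_B-\hat N_{B'}$ commutes with $\hat Q$ and annihilates $T\Omega$. It follows that $T_J$ commutes with $\hat N_B$, and hence with $\tau_\nu\otimes\pi$. Therefore
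$$\|T_J^\dagger\Omega\|=\|T_J\Omega\|\le\|T_0\Omega\|\le e^{-M/2},\qquad\|(T-T_J)\Omega\|\le u^J .\tag{S6}$$

By assumption 2, $\Psi_{BR}\le e^L\tau_\nu\otimes\pi$. Factorization gives $\Psi=G\Omega$ for an operator $G:B'R'\to FA'$ with $\|G\|\le e^{L/2}$. Choose
$$J=\Big\lceil\frac{L/2+5\ln n}{\ln(1/u)}\Big\rceil .$$
Then $\|(T-T_J)\Psi\|\le e^{L/2}u^J\le n^{-5}$.

*Step 2: approximating $\Pi$.* Each $b_i$ or $b_i^\dagger$ is a linear combination of input and ancilla ladder operators, so it raises $H$ by at most one. Since $H\Psi=0$, the vector $T_J\Psi$ lies in the subspace $H\le J$.

Let $\mathsf C_d$ be the Chebyshev polynomial of degree $d$, and set
$$q(v)=\frac{\mathsf C_d(1+(1-v)/J)}{\mathsf C_d(1+1/J)} .$$
Then $q(0)=1$, and $|q(v)|\le2(1+\sqrt{2/J})^{-d}$ for $1\le v\le J$. This bound is at most $n^{-5}$ for some $d\le C\sqrt J\ln n$. The absolute values of the coefficients of $q$ sum to at most $9^d$.

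Put $\Xi=Z\,q(H)\,T_J\Psi$. By (S5) and $\|T_J\Psi\|\le2$,
$$\|\Xi-V\varphi\|\le n^3\,(2n^{-5}+n^{-5})=3n^{-2}.\tag{S7}$$

*Step 3: $\Xi$ has small fidelity with the thermal state.* For a vector $\Upsilon$ on $BRFA'$, define
$$f(\Upsilon)=\sup_\Gamma|\langle\Gamma\Omega,\Upsilon\rangle|,$$
where $\Gamma$ ranges over contractions from $B'R'$ to $FA'$. This is a seminorm. For a unit vector, Uhlmann's theorem identifies it with the root fidelity between $\Upsilon_{BR}$ and $\tau_\nu\otimes\pi$.

We have $f(Z\Upsilon)\le\|Z\|f(\Upsilon)$. Indeed, an operator on $A'$ can be absorbed into $\Gamma$. So can an operator on $R$, after moving it to $R'$ through the maximally entangled state.

The operator $H$ is a combination of $\mathcal O(n)$ quadratic monomials in the output ladder operators, with bounded coefficients. So $q(H)$ is a combination of products $O_BO_F$ of monomials on $B$ and on $F$, of total degree at most $2d$. The absolute values of the coefficients sum to at most $(Cn)^d$. For each product, the Cauchy–Schwarz inequality gives
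$$f(O_BO_FT_J\Psi)\le\|T_J^\dagger O_B^\dagger\Omega\|\;\|O_F\Psi\| .$$

To bound the two factors, recall that a ladder operator has norm at most $\sqrt{p+1}$ on vectors with at most $p$ quanta. The vector $\Psi$ has at most $n^2$ quanta in the input and ancilla modes. Hence
$$\|O_F\Psi\|\le\big(C(n^2+2d)\big)^d .$$

Next, $b_i\Omega=e^{-\beta(\nu)/2}b_i'^\dagger\Omega$ and $b_i^\dagger\Omega=e^{\beta(\nu)/2}b_i'\Omega$. So, when it acts on $\Omega$, the monomial $O_B^\dagger$ can be replaced by a monomial on $B'$ times a scalar of size at most $C^d$. That monomial commutes with $T_J^\dagger$, and $T_J^\dagger\Omega$ lies in the subspace $\hat Q\le J$. By (S6),
$$\|T_J^\dagger O_B^\dagger\Omega\|\le\big(C(J+2d)\big)^d\,e^{-M/2}.$$

Both $J$ and $d$ are $\mathcal O(n)$. Altogether,
$$f(\Xi/\|\Xi\|)\le f_0:=n^{Cd}e^{-M/2}.$$

*Step 4: from fidelity to relative entropy.* Let $\xi$ be the marginal of $\Xi/\|\Xi\|$ on $BR$, and write $\tilde\tau=\tau_\nu\otimes\pi$. For $r>0$, let $T'$ project onto the positive part of $\xi-r\tilde\tau$. The Powers–Størmer inequality gives
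$$\operatorname{Tr}\xi(I-T')+r\operatorname{Tr}\tilde\tau T'\le\sqrt r\,\operatorname{Tr}\xi^{1/2}\tilde\tau^{1/2}\le\sqrt r\,f_0 .$$
Take $r=(nf_0)^{-2}$. Then $\operatorname{Tr}\tilde\tau T'\le nf_0^2$ and $\operatorname{Tr}\xi T'\ge1-1/n$. By (S7), the state $\mathcal M_{\lambda'}(\varphi_{AR})$ passes $T'$ with probability at least $1-C/n$.

By data processing, the relative entropy is at least $(1-C/n)\ln\big(1/(nf_0^2)\big)-\ln2$. Since $d\le C\sqrt{L+\ln n}\,\ln n$, the lemma follows. ∎

## IV. Converses

Throughout this section we consider an arbitrary sequence of codes that meet both requirements.

**Proof** *(Theorem 2, upper bound).* Fix $t>t_*$ and $\lambda'\in(\eta_b,1)$. Let $P$ project onto at most $N=\lfloor t\sqrt n\rfloor$ photons in $A$. Put $y=1/n$ and $\nu=\nu_b+\eta_b/n$, so that $\mathcal B=\mathcal M_{\eta_b}$.

*Analysis (Willie):* By Lemma 1(c), the average of $\operatorname{Tr}\rho_j(I-P)$ is at most $2\epsilon/\Delta(t)+o(1)$. Since $t>t_*$, we have $2\epsilon/\Delta(t)<1-\delta$.

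Prune at level $1/n$ against $\tau_\nu\otimes\pi$. Apply (S1) to each $\rho_j$ and $\mathcal B^*(T_j)$, and take the root mean square over $j$. This gives a constant $\gamma>0$ and, for large $n$, an index $j$ with
$$\operatorname{Tr}\rho_jP\,\mathcal B^*(T_j)P\ge\gamma,\qquad\operatorname{Tr}(\tau_\nu\otimes\pi)T_j\le ne^{-M}.$$

*Analysis (Bob):* Put $T_0=\overline{T_j}$ and $X=\mathcal B^*(T_0)$. Then $X$ commutes with $P$. Consider the finite-dimensional semidefinite program
$$p=\max\{\operatorname{Tr}X\psi:\ \psi\ge0,\ \psi=P\psi P,\ \psi_R=\pi\}.$$
The marginal of $P\rho_jP$ on $R$ is at most $\pi$, so adding a positive operator makes it feasible. By (S2), $p\ge\gamma/(N+1)$.

The program is strictly feasible. Duality therefore gives an operator $Y\ge0$ on $R$ with $PXP\le P\otimes Y$ and $\operatorname{Tr}\pi Y=p$. Let $|\psi\rangle$ purify an optimizer. Complementary slackness says that $X|\psi\rangle=Y|\psi\rangle$. Hence
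$$\operatorname{Tr}\pi Y^2=\langle\psi|X^2|\psi\rangle\le p .$$

Let $Q$ be the spectral projector of $Y$ for $[p/2,\infty)$. By Cauchy–Schwarz, $p\le p/2+\sqrt{p\operatorname{Tr}\pi Q}$, so $\operatorname{Tr}\pi Q\ge p/4$. Define
$$|\varphi\rangle=\frac{Q|\psi\rangle}{\sqrt{\operatorname{Tr}\pi Q}}=ZX|\psi\rangle,\qquad Z=\frac{Y^{-1}Q}{\sqrt{\operatorname{Tr}\pi Q}} .$$
This unit vector has at most $N$ photons in $A$. For large $n$,
$$\|Z\|\le4p^{-3/2}\le n^3,\qquad D(\varphi_R\|\pi)\le\ln(4/p)=\mathcal O(\ln n).$$

It remains to check assumption 2 of Lemma 5. We have $\psi_{AR}\le(\operatorname{rank}P)\,P\otimes\pi$. Also $\operatorname{rank}P\le(n+1)^N$ and $P\le e(n+1)^N\tau_{1/n}$. So the assumption holds with $L=\mathcal O(\sqrt n\ln n)$.

Write $\mathcal M_{\lambda'}=\mathcal G_{\lambda',x}$, where $x=\nu-\lambda'/n\to\nu_b$. Lemmas 5 and 4(a) give
$$\begin{aligned}(1-C/n)(M-\ln n)-o(\sqrt n)&\le D\big(\mathcal M_{\lambda'}(\varphi_{AR})\,\big\|\,\tau_\nu\otimes\varphi_R\big)+D(\varphi_R\|\pi)\\&\le\lambda'\beta(x)N+\frac{\lambda'}{1+x}\min\Big\{E,\ \ln\binom{n+N}{N}\Big\}+\mathcal O(\ln n).\end{aligned}$$
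Here $\ln\binom{n+N}{N}\sim\frac12N\ln n$. Let $n\to\infty$, and then let $\lambda'\downarrow\eta_b$ and $t\downarrow t_*$. ∎

From now on $E=0$. The bound just proved gives $M\le(1+o(1))c_bN_*$ for every $K$. The bounds that involve $K$ need two more lemmas. The first restates covertness, and is a variant of the smoothing argument in [21].

**Lemma 6** *(The hidden part of a code).* For a covert code there are operators $\omega_j\ge0$, with $\sum_j\omega_j\le\tau_w$, that have the following property. If $X_j$ are tests and the average of $\operatorname{Tr}\sigma_jX_j$ is at least $p\ge2\epsilon$, then
$$\sum_j\operatorname{Tr}\omega_jX_j\ge\big(\sqrt p-\sqrt{2\epsilon}\big)^2 .$$

**Proof.** Let $\Psi_j$ purify $\sigma_j$. The vector
$$\Psi=e^{-(M+K)/2}\sum_j\Psi_j\otimes|j\rangle$$
purifies $\bar\sigma$. View it as a Hilbert–Schmidt operator into Willie's space, so that $\Psi\Psi^\dagger=\bar\sigma$.

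Let $\Sigma$ be the positive part of $\bar\sigma-\tau_w$. Then $\bar\sigma\le\tau_w+\Sigma$ and $\operatorname{Tr}\Sigma\le2\epsilon$. Factorization through the row $(\tau_w^{1/2},\Sigma^{1/2})$ gives
$$\Psi=\tau_w^{1/2}\Gamma_1+\Sigma^{1/2}\Gamma_2$$
with contractions $\Gamma_1,\Gamma_2$. The first term has marginal at most $\tau_w$. The second has norm at most $\sqrt{2\epsilon}$.

Let $\omega_j$ be the marginal of the $|j\rangle$ component of the first term. Apply the contraction $\sum_jX_j^{1/2}\otimes|j\rangle\langle j|$ to $\Psi$ and use the triangle inequality. ∎

**Lemma 7** *(Decoding through extra noise requires a secret).* Let $\omega_j$ be as in Lemma 6. Let $T_j'$ be tests with $\operatorname{Tr}\tau_wT_j'\le be^{-M}$, and suppose that
$$\sum_j\operatorname{Tr}\omega_j\,\mathcal A^*_{\lambda,\nu_w}(T_j')\ge\gamma>0 .$$
Then $(1-\lambda)M\le C(K+1)$, where $C$ depends only on $\nu_w$, $b$ and $\gamma$.

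**Proof.** Take $q=2+a(1-\lambda)$, which is allowed in (F4), and let $q'$ be its conjugate exponent. Write $\omega_j=\tau_w^{1/2}O_j\tau_w^{1/2}$ with $0\le O_j\le I$. The Araki–Lieb–Thirring inequality gives
$$\|O_j\|_{q',\nu_w}^{q'}\le\operatorname{Tr}\tau_wO_j^{q'}\le\operatorname{Tr}\omega_j .$$
Likewise, $\|T_j'\|_{2,\nu_w}^2\le\operatorname{Tr}\tau_wT_j'$.

Apply Hölder's inequality to each trace, then (F4), and then Hölder's inequality to the sum. Since $\sum_j\operatorname{Tr}\omega_j\le1$,
$$\gamma\le\sum_j(\operatorname{Tr}\omega_j)^{1/q'}\,\|T_j'\|_{2,\nu_w}\le e^{(M+K)/q}\,(be^{-M})^{1/2}.$$
Taking logarithms gives $(q/2-1)M\le K+q\ln(\sqrt b/\gamma)$. ∎

**Proof** *(Theorem 1(b), upper bounds).* Put $\lambda=\eta_b/\eta_w<1$, $y=\nu_w$ and $\nu=\nu_b>y$. Then $\mathcal B=\mathcal M_\lambda\circ\mathcal W$, so Willie can simulate Bob's output.

*The bound for every $K$.* Choose $h>0$ with $1-\delta-h>2\epsilon$, and prune at level $h$ against $\tau_b$. Put $T_j'=\mathcal G^*_{1,\nu_b-\nu_w}(T_j)$. Then
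$$\operatorname{Tr}\tau_wT_j'\le e^{-M}/h,\qquad\mathcal A^*_{\lambda,\nu_w}(T_j')=\mathcal M_\lambda^*(T_j).$$
Lemmas 6 and 7 give $M=\mathcal O(K+1)$.

*The sharp bound.* Let $K=\omega(\ln^4n)$. We only need to consider those $n$ for which $M\ge c_bK/(c_w-c_b)$, so we may assume that $M=\omega(\ln^4n)$. We also know that $M=\mathcal O(\sqrt n)$.

Fix $\lambda'\in(\lambda,1)$ and put $\theta=\lambda'\beta(\nu_b)/\beta(\nu_w)<1$. Prune at level $1/n$ against $\tau_b$. Put $X_j=\mathcal M_\lambda^*(\overline{T_j})$, which commutes with $\hat N$.

Within the subspace of at most $n^2$ photons, let $P_j$ be the spectral projector of $X_j$ for the eigenvalues above $n^{-3}$. Let $P_j'$ be its complement in that subspace. Put $L_j=-\ln\operatorname{Tr}\tau_wP_j$. We claim that, uniformly in $j$,
$$L_j\ge(1-o(1))\,M/\theta .\tag{S8}$$

To prove this we may assume that $L_j\le M/\theta$, and hence that $L_j\le n$ for large $n$. The state $\varphi=e^{L_j}P_j\tau_w$ satisfies
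$$\varphi\le e^{L_j}\tau_w,\qquad D(\varphi\|\tau_w)=L_j .$$
It commutes with $X_j$. In a common eigenbasis, with $X_j|i\rangle=x_i|i\rangle$, it has a purification $|\varphi\rangle=\sum_i\sqrt{p_i}\,|i\rangle|i\rangle$. Then $|\varphi\rangle=ZX_j|\varphi\rangle$, where $Z=\sum_ix_i^{-1}|i\rangle\langle i|$ acts on the purifying system and $\|Z\|\le n^3$.

Apply Lemma 5 with trivial $R$ and $\psi=\varphi$, and then Lemma 4(b):
$$(1-C/n)(M-\ln n)-C\sqrt{M/\theta+\ln n}\,\ln^2n\le D(\mathcal M_{\lambda'}(\varphi)\|\tau_b)\le\theta L_j .$$
Since $M=\omega(\ln^4n)$, this proves (S8).

By the Chernoff bound, $\tau_w$ has more than $n^2$ photons with probability $e^{-\Omega(n^2)}$. Therefore
$$\operatorname{Tr}\tau_w(I-P_j')\le2e^{-(1-o(1))M/\theta}.$$
By (S2), $\|P_j'\mathcal M_\lambda^*(T_j)P_j'\|\le(n^2+1)n^{-3}\le2/n$. Now (S1) and $\omega_j\le\tau_w$ give
$$\sum_j\operatorname{Tr}\omega_j\mathcal M_\lambda^*(T_j)\le\frac4n+2\sum_j\operatorname{Tr}\tau_w(I-P_j')\le\frac4n+4\,e^{M+K-(1-o(1))M/\theta}.$$

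By Lemma 6 with $p=1-\delta-1/n$, the left side is bounded away from zero. Hence $M+K\ge(1-o(1))M/\theta$, that is,
$$M\le\Big(\frac{\theta}{1-\theta}+o(1)\Big)K .$$
As $\lambda'\downarrow\lambda$, the constant $\theta$ tends to $c_b/c_w$. ∎

**Proof** *(Theorem 1(c), upper bound).* Here $\nu_b=\nu_w=\nu$ and $\mathcal B=\mathcal W=\mathcal G_{1/2,\nu}$. We show that a modified decoder still works after a further attenuation of order $n^{-1/4}$, and then apply Lemma 7.

Fix a small $h>0$. Let $P$ project onto at most $N=\lfloor t\sqrt n\rfloor$ input photons, and let $\Theta$ project onto output counts of at least $n\nu+N/8$. By Lemma 1(a) and Chebyshev's inequality, we can fix $t$ so large that, for large $n$,
$$\operatorname{Tr}\tau_w\Theta\le h,\qquad\mathcal G^*_{\kappa,\nu}(\Theta)\ge(1-h)(I-P)\quad\text{for all }\kappa\in[\tfrac14,\tfrac12].\tag{S9}$$

*Modifying the decoder.* Prune at level $h$ against $\tau_w$. Let $T_j'$ be the spectral projector of $(I-\Theta)T_j(I-\Theta)$ for the eigenvalues above $h$. Since $\Theta$ commutes with $\tau_w$, we have $\operatorname{Tr}\tau_wT_j'\le e^{-M}/h^2$.

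The operator $\tilde T_j=\Theta+T_j'$ is a projector, and $\|(I-\tilde T_j)T_j(I-\tilde T_j)\|\le h$. By (S1),
$$\operatorname{Tr}\sigma_j\tilde T_j\ge\operatorname{Tr}\sigma_jT_j-2\sqrt h .$$

*Adding attenuation.* Put $\lambda=1-h/\sqrt N$, so that $\mathcal A_{\lambda,\nu}\circ\mathcal W=\mathcal G_{\lambda/2,\nu}$. We compare the tests
$$O=I-\mathcal G^*_{1/2,\nu}(\tilde T_j),\qquad O'=I-\mathcal G^*_{\lambda/2,\nu}(\tilde T_j).$$
By (S9), $\|O(I-P)\|\le\sqrt h$, and hence $\|O-POP\|\le2\sqrt h$. The same holds for $O'$.

In (S3) the two channels have the same amplifier. Their loss stages have beamsplitter isometries $V$ and $V'$, whose angles differ by $\vartheta\le C(1-\lambda)$. Since $V^\dagger V'=(\cos\vartheta)^{\hat N}$,
$$\|(V-V')P\|^2=2(1-\cos^N\vartheta)\le N\vartheta^2\le Ch^2 .$$
It follows that $\|P(O-O')P\|\le Ch$, and so $\|O-O'\|\le C\sqrt h$. Here $C$ depends only on $\nu$.

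*Conclusion.* The average of $\operatorname{Tr}\sigma_j\mathcal A^*_{\lambda,\nu}(\tilde T_j)$ is therefore at least $1-\delta-C\sqrt h$. Also $\sum_j\operatorname{Tr}\omega_j\mathcal A^*_{\lambda,\nu}(\Theta)\le\operatorname{Tr}\tau_w\Theta\le h$. For small $h$, Lemma 6 gives
$$\sum_j\operatorname{Tr}\omega_j\mathcal A^*_{\lambda,\nu}(T_j')\ge\Big(\sqrt{1-\delta-C\sqrt h}-\sqrt{2\epsilon}\Big)^2-h>0 .$$
By Lemma 7, $hM/\sqrt N=\mathcal O(K+1)$, that is, $M=\mathcal O((K+1)n^{1/4})$. Together with Theorem 2 and Section II, this completes the proof of Theorem 1. ∎
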